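\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem \ref{thm:metric}}
\newtheorem*{theoremB}{Theorem \ref{thm:smooth}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FlatZ}{\mathcal{F}_\mathbb{Z}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\Ainfty}{\mathsf{A}_\infty}
\newcommand{\Loops}{\Omega_*^{\mathsf M}}
\newcommand{\chains}{C_\bullet}
\newcommand{\tphi}{\tilde{\varphi}}

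\begin{document}

\title{Flat $\Z$-graded connections on singular and infinite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias Abad and Sch\"atz proved that holonomy is an $\Ainfty$ quasi-equivalence from the flat $\Z$-graded connections on a connected finite-dimensional manifold to the representations of its Pontryagin algebra. We remove both the finite dimension and the manifold structure. With Lipschitz coefficients, the theorem holds on every connected, locally Lipschitz contractible metric space. With smooth coefficients, it holds on all separable metrizable manifolds modelled on the powers of a Fr\'echet space if and only if germs of smooth functions on these powers extend globally. No smooth partitions of unity are required.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

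\subsection*{In a few words}

A flat vector bundle can be recovered from its monodromy on any connected, locally contractible space. In the graded version of this fact, the group ring of $\pi_1(X)$ is replaced by the Pontryagin algebra $\chains(\Loops X)$ of chains on the based Moore loops. Arias Abad and Sch\"atz \cite{AS} used iterated integrals to build an $\Ainfty$-functor
\[ \tphi:\FlatZ(X)\to \Rep(\chains(\Loops X)) \]
on the dg category of flat $\Z$-graded connections. They showed that it is a quasi-equivalence when $X$ is a connected finite-dimensional manifold.

The formulas for $\tphi$ only involve finite-dimensional families of loops, so they make sense on many other spaces. We prove that $\tphi$ remains a quasi-equivalence on singular varieties, Alexandrov spaces and all metrizable Banach manifolds, if the connections have Lipschitz regularity. We also characterize the separable model spaces for which smooth connections are enough.

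\subsection*{In more words}

Call a metric space \emph{locally Lipschitz contractible} if every neighbourhood $U$ of a point contains a neighbourhood $V$ admitting a Lipschitz homotopy $V\times[0,1]\to U$ from the inclusion to a constant map. On such a space we use Lipschitz loops and chains, and differential forms in the sense of Whitney.

\begin{theoremA}
Let $X$ be a connected, locally Lipschitz contractible metric space. Then $\tphi:\FlatZ(X)\to \Rep(\chains(\Loops X))$ is a quasi-equivalence.
\end{theoremA}

Nothing is assumed about dimension, separability or local compactness. Examples include Lipschitz manifolds, locally $\mathrm{CAT}(\kappa)$ spaces, subanalytic sets \cite{Va}, finite-dimensional Alexandrov spaces \cite{MY}, and metrizable Banach manifolds with any Finsler metric.

On an infinite-dimensional manifold one would prefer smooth connections. This is harder, because smooth partitions of unity may not exist. For instance, $C[0,1]$ has no $C^1$ bump function \cite{Ku}, and manifolds of continuous loops are modelled on spaces of this kind. Say that a Fr\'echet space $\E$ has the \emph{extension property} if, for every $n$, each smooth function defined near $0\in\E^n$ agrees near $0$ with a smooth function on all of $\E^n$.

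\begin{theoremB}
For a separable Fr\'echet space $\E\neq0$ the following are equivalent.
\begin{enumerate}
\item $\E$ has the extension property.
\item For every connected, separable, metrizable manifold $X$ modelled on a finite power of $\E$, the functor $\tphi$, defined with smooth connections and smooth chains, is a quasi-equivalence.
\end{enumerate}
\end{theoremB}

The case $\E=\R$ is the theorem of \cite{AS}, which is an input to both proofs. The following table shows the range of the criterion.

\begin{center}
\begin{tabular}{|c|c|}
\hline
{\bf model space} & {\bf extension property}\\ \hline
Hilbert spaces, nuclear Fr\'echet spaces & yes\\
$C(K)$ and $C^k[0,1]$ & yes\\
Tsirelson's space $T^*$ & yes\\
$\ell^{3/2}\times Z$, with $Z$ as in the appendix & no\\ \hline
\end{tabular}
\end{center}

By the last line, Lipschitz regularity in Theorem \ref{thm:metric} cannot always be improved to smoothness. We do not decide whether $\ell^p$ itself has the extension property when $p$ is not an even integer.

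The correspondence goes back to Block--Smith \cite{BS} and Holstein \cite{Ho}. Chuang, Holstein and Lazarev \cite{CHL} proved versions for non-compact manifolds and finite-dimensional simplicial complexes. On general locally contractible spaces they use singular cochains in place of connections. Zeng \cite{Ze} treats regular foliations and Antweiler \cite{An} projectively flat connections, while Holtrop--Pedregal \cite{HP} construct holonomy for higher Lie algebroids. These three works concern finite-dimensional manifolds. For de Rham theory with Lipschitz regularity on singular spaces, see \cite{SV,DHP}.

The standard de Rham theorem in infinite dimensions assumes smooth partitions of unity \cite[\S34]{KM}. The idea of replacing them by extensibility of germs and linear separation of convex sets is due to Atkin \cite{At}, who used it to extend functions and sections. We combine it with an exhaustion argument, inspired by those of Lempert \cite{Le} and Patyi--Simon \cite{PS} for analytic sheaves, to obtain a vanishing theorem. Belitskii and Rayskin \cite{BR} extend germs by composing them with bounded local identities. The space $T^*$ has no such map, so our criterion is strictly weaker than theirs.

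\subsection*{Organization of the paper}

In \S\ref{s:prelim} we define $\tphi$ in both settings. In \S\ref{s:vanishing} we prove the vanishing theorem and give examples of the extension property. Both main theorems are proved in \S\ref{s:loops}. Appendix \ref{s:appendix} contains a germ which does not extend.

\subsubsection*{Conventions}
\begin{itemize}
\item Gradings and signs follow \cite{AS}. Bundles, forms and chains are complex, and model spaces are real.
\item Fr\'echet manifolds are separable and metrizable. Smoothness of maps between them can be tested on smooth maps from open subsets of the spaces $\R^n$, see \cite{KM}.
\item An \emph{exhaustion} of a space is an increasing sequence of open subsets which covers it. We write $B(x,r)$ for an open ball.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Throughout, $X$ is connected, pointed, and of one of two kinds:
\begin{itemize}
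\item[(L)] a locally Lipschitz contractible metric space;
\item[(S)] a Fr\'echet manifold.
\end{itemize}
The word \emph{regular} means locally Lipschitz in case (L) and smooth in case (S). A \emph{plot} is a regular map from an open subset of some $\R^n$.

\subsection{Forms and connections}

In case (S), a $p$-form on a chart $W\subset\E$ is a smooth function on $W\times\E^p$ which is multilinear and alternating in the last $p$ variables.

For case (L), call a form $\alpha$ on an open subset of $\R^n$ a \emph{Whitney form} if $\alpha$ and its distributional differential $d\alpha$ have coefficients in $L^\infty_{\mathrm{loc}}$. These are the locally flat forms of \cite{Wh}. Write $\alpha_j\to\alpha$ if $\alpha_j$ converges to $\alpha$ as a distribution, with $\alpha_j$ and $d\alpha_j$ locally uniformly bounded. We use the following facts from \cite[Chapters IX and X]{Wh}:
\begin{itemize}
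\item Whitney forms constitute a commutative dg algebra and pull back functorially along locally Lipschitz maps.
\item They can be integrated over simplices of any dimension, and Stokes' formula holds.
\item Products, pull backs and these integrals are continuous for the above convergence. Every Whitney form is the limit of its mollifications.
\end{itemize}
A \emph{form on $X$} assigns to each plot $P$ a Whitney form $\alpha_P$ on its domain, with $\alpha_{P\circ h}=h^*\alpha_P$ for all locally Lipschitz $h$. On a Lipschitz manifold these are simply the Whitney forms. A Lipschitz map on a convex polytope extends to a plot by the nearest point projection, so forms pull back along such maps too.

In both cases we obtain a sheaf $\Omega^\bullet$ of dg algebras on $X$. A vector bundle $K$ is a locally free $\Omega^0$-module of finite rank, and $\Omega^p(K)$ is the sheaf of $K$-valued $p$-forms. An object of $\FlatZ(X)$ is a graded bundle $E$ of finite total rank with a connection $D$ that is locally $d+\alpha$, where $\alpha$ has total degree $1$ and $d\alpha+\alpha^2=0$. The morphism complexes are $\Omega^\bullet(X,\Hom(E,F))$. Decomposing by form degree gives
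\[ D=\partial+\nabla+\alpha_2+\alpha_3+\cdots, \]
where $\alpha_i$ has internal degree $1-i$. Flatness implies $\partial^2=0$ and $[\nabla,\partial]=0$.

\subsection{The holonomy functor}

Let $A=\chains(\Loops X)$ be the dg algebra spanned by the regular simplices of Moore loops. For such a simplex, the length function and the adjoint map $\Delta_k\times[0,\infty)\to X$ are both regular. Put $\HC_\bullet(A)=\bigoplus_{k\geq0}(\mathsf s\bar A)^{\otimes k}$. As in \cite{AS}, an object of $\Rep(A)$ is a finite-dimensional complex $(V,\partial)$ with a Maurer--Cartan element $\tau\in\Hom(\HC_\bullet(A),\End V)$ vanishing on the summand $k=0$. The morphism complexes are $\Hom(\HC_\bullet(A),\Hom(V,V'))$, twisted by $\tau$ and $\tau'$.

For a form $\alpha$ on $U\times[0,1]$ with values in a finite-dimensional graded algebra, consider the form
\[ \hol(\alpha)=\sum_{r\geq0}\pm\int_{\Delta_r}p_1^*\alpha\cdots p_r^*\alpha \]
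on $U$, where $p_i(u,t_1,\dots,t_r)=(u,t_i)$. To evaluate $\tphi(E)$ on a $k$-simplex of loops, one pulls $E$ back to $\Delta_k\times[0,1]$ and trivializes it compatibly with the fibre $E|_*$ at both ends. One then integrates the holonomy of the connection form over $\Delta_k$. In particular, a loop acts by parallel transport. The components $\tphi_r$ are obtained by inserting $r$ morphisms among the factors $\alpha$, and $\tphi_1(\phi)$ has the additional term $\phi|_*$.

\begin{proposition}\label{prop:functor}
In both cases these formulas define an $\Ainfty$-functor $\tphi:\FlatZ(X)\to\Rep(A)$. It preserves identities and is natural for pointed regular maps.
\end{proposition}

\begin{proof}
Besides the formulas of Stokes and Fubini on simplices, the construction in \cite[\S\S3--4.2]{AS} uses four properties of $\hol(\alpha)$:
\begin{enumerate}
\item the formula for $d\,\hol(\alpha)$ in terms of the endpoint values of $\alpha$ and insertions of $d\alpha+\alpha^2$;
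\item covariance under changes of trivialization;
\item multiplicativity under concatenation;
\item compatibility with maps $U'\to U$ and with reparametrizations of the interval.
\end{enumerate}
These are identities between forms on finite-dimensional domains, and they hold for arbitrary smooth $\alpha$, flat or not. This settles case (S).

In case (L), the $r$-th term of $\hol(\alpha)$ and its differential are locally $O(C^r/(r-1)!)$, where $C$ depends only on the dimensions and on bounds for $\alpha$ and $d\alpha$. Hence $\hol$ preserves Whitney forms and their convergence. For smooth $\alpha$, the four identities extend to Lipschitz maps and Lipschitz changes of trivialization by mollifying these. They then extend to Whitney forms by mollifying $\alpha$.

Naturality follows from the formulas. Identities are preserved because an iterated integral vanishes when one of its entries has form degree $0$.
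\end{proof}

\begin{lemma}\label{lem:local}
The complex $\Omega^\bullet$ resolves the constant sheaf, and ordinary flat bundles have local parallel frames. Every object of $\FlatZ(X)$ has local frames in which $\partial$ is constant.
\end{lemma}

\begin{proof}
Let $H:V\times[0,1]\to U$ be a regular homotopy from the inclusion of a neighbourhood to a constant $c$. Integration along $[0,1]$ gives the Poincar\'e lemma. Now transport a homogeneous basis of the fibre at $c$ backwards along the paths $H(x,\cdot)$, using $\nabla$. By property (4) this is a regular frame over $V$. If $\nabla$ is flat, the frame is parallel by property (1). In general $[\nabla,\partial]=0$ makes $\partial$ constant in this frame.
\end{proof}

\subsection{Regular simplices}

\begin{lemma}\label{lem:simplices}
The regular singular complexes of $X$ and of $\Loops X$ map by weak equivalences to the continuous singular complexes of $X$ and of its continuous Moore loop space.
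\end{lemma}

\begin{proof}
The homotopy groups of the regular complexes consist of regular maps modulo regular homotopies. In case (S) this holds for every diffeological space \cite[Corollary 1.2]{Ki}. In case (L) the complexes are Kan, since a simplex has a Lipschitz retraction onto each horn. For the loop spaces, which are group-like monoids, it suffices to use the constant loop as base point.

After normalizing lengths and reparametrizing, we are therefore reduced to one claim. A continuous map from an $n$-cube to $X$ which is regular near the boundary is homotopic, relative to the boundary, to a regular map. In case (S) this is the approximation theorem of \cite{Wo}.

In case (L), use paracompactness to choose open covers $\mathcal U_{2n},\dots,\mathcal U_0$ such that the star of each member of $\mathcal U_j$ has a Lipschitz contraction inside a member of $\mathcal U_{j+1}$. Triangulate the cube so that each simplex maps into a member of $\mathcal U_0$. Keep the vertices and the boundary fixed. We construct the homotopy on $\sigma\times[0,1]$, for each $j$-simplex $\sigma$, with image in a member of $\mathcal U_{2j}$. If $\dim\sigma=j+1$, the part already defined lies in a star of $\mathcal U_{2j}$. Its contraction, used on a collar, fills $\sigma\times\{1\}$ by a Lipschitz map. The next contraction fills $\sigma\times[0,1]$.
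\end{proof}

\section{Smooth forms without partitions of unity}\label{s:vanishing}

We will need the following condition on $X$:
\begin{equation}\tag{V}\label{V}
H^q(X,\Omega^p(K))=0\quad\text{for all $q\geq1$, $p\geq0$ and all vector bundles $K$.}
\end{equation}
It holds in case (L), because metric spaces have locally Lipschitz partitions of unity. This section deals with case (S). Let $\E$ be the model space, with a translation invariant metric whose balls are convex.

\subsection{Partitions of unity on an exhaustion}

\begin{lemma}\label{lem:linear}
Let $\mathcal U$ be an open cover of an open set $V\subset\E$. There are an exhaustion $(T_n)$ of $V$, sets $U_i\in\mathcal U$, and smooth functions $\rho_{n,1},\dots,\rho_{n,n}\geq0$ on $\E$, such that
\[ \textstyle\sum_i\rho_{n,i}=1\text{ on }T_n,\qquad T_n\cap\operatorname{supp}\rho_{n,i}\subset U_i. \]
\end{lemma}

\begin{proof}
Cover $V$ by a sequence of balls $V_i=B(x_i,r_i)$ with $B(x_i,4r_i)\subset U_i\in\mathcal U$, and put $T_n=V_1\cup\dots\cup V_n$. Fix $n$ and reorder these $n$ balls so that $r_1\geq\dots\geq r_n$. Two convex sets at positive distance are separated, with a gap, by a continuous linear functional. Multiplying finitely many functions of such functionals, we find a smooth $\psi_i:\E\to[0,1]$ which is $1$ on $V_i$ and $0$ on each $V_j$, $j\leq n$, at positive distance from $V_i$.

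The functions $\rho_{n,i}=\psi_i\prod_{l<i}(1-\psi_l)$ sum to $1$ on $T_n$. If $\rho_{n,i}$ does not vanish identically on $V_j$, then $j\geq i$ and $V_j$ has distance zero from $V_i$. Hence $V_j\subset B(x_i,4r_i)\subset U_i$.
\end{proof}

\begin{lemma}\label{lem:manifold}
Let $(W_a)$ be a locally finite cover of $X$ by chart domains, and $(W'_a)$ an open cover with $\overline{W'_a}\subset W_a$. There is an exhaustion $(T_n)$ of $X$ such that each $T_n$ has a smooth partition of unity $(\rho^a_n)_a$ with $\rho^a_n=0$ outside $W'_a$.
\end{lemma}

\begin{proof}
Choose closed sets $A_a\subset W'_a$ covering $X$. Apply Lemma \ref{lem:linear} to the cover $\{W'_a,W_a\setminus A_a\}$ of $W_a$, and add up the functions assigned to $W'_a$. This gives an exhaustion $(S^a_n)$ of $W_a$ and smooth functions $\psi^a_n\geq0$ on $S^a_n$ which are $1$ on $A_a$ and $0$ outside $W'_a$. They extend by zero to $S^a_n\cup(X\setminus\overline{W'_a})$. By local finiteness, the intersections $T_n$ of these sets over all $a$ are open and exhaust $X$. On $T_n$ we divide by $\sum_a\psi^a_n\geq1$.
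\end{proof}

\begin{definition}
For open sets in $\E$, write $V'\prec V$ if there are smooth functions $\chi_k$ on $\E$, all equal to $1$ on $V'$, such that each point outside $V$ has a neighbourhood on which all but finitely many $\chi_k$ vanish.
\end{definition}

This relation implies $V'\subset V$ and persists when $V$ is enlarged. It is also preserved by finite unions of the sets $V'$, as one sees from the functions $1-(1-\chi_k)(1-\chi'_k)$.

\begin{lemma}\label{lem:cutoff}
Each point $x$ of an open set $V$ has a neighbourhood $V'\prec V$. The $\chi_k$ can be chosen so that, along any plot, their derivatives of order $m$ are locally uniformly $O(k^m)$.
\end{lemma}

\begin{proof}
Choose a continuous seminorm $q$ such that $q(y-x)\leq2$ implies $y\in V$. By separability and the Hahn--Banach theorem, $q=\sup_j|\ell_j|$ for a sequence of linear functionals. Let $\theta$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Take
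\[ V'=\{y:q(y-x)<1\},\qquad \chi_k(y)=\prod_{j\leq k}\theta(\ell_j(y-x)). \]
At a point outside $V$ we have $|\ell_j(y-x)|>2$ for some $j$, and this is an open condition. The estimate follows from the Leibniz rule and $|\ell_j|\leq q$.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:vanishing}
Let $\mathcal S$ be a sheaf of $C^\infty$-modules on a Fr\'echet manifold $X$. Suppose that $X$ is covered by open sets $W$ such that $\mathcal S(W)\to\mathcal S_x$ is onto for every $x\in W$. Then $H^q(X,\mathcal S)=0$ for all $q\geq1$.
\end{theorem}

\begin{proof}
Quotients of flabby modules satisfy the hypothesis. By dimension shifting it is thus enough to treat $q=1$, that is, to find a global section of any $\mathcal S$-torsor $\mathcal P$. Choose $W_a,W'_a,T_n,\rho^a_n$ as in Lemma \ref{lem:manifold}, with each $W_a$ so small that it satisfies the hypothesis and carries a section $p_a$ of $\mathcal P$. Local sections of $\mathcal P$ can be combined by a partition of unity.

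We first show that if $V'\prec V\subset W_a$, then every $s\in\mathcal P(V)$ agrees on $V'$ with a section over $W_a$. Use $p_a$ to identify $\mathcal P$ with $\mathcal S$ on $W_a$. The set $V$ is covered by open sets on which $s$ agrees with elements of $\mathcal S(W_a)$. Lemma \ref{lem:linear} combines these into sections $t_k\in\mathcal S(W_a)$ which equal $s$ on the $k$-th member of an exhaustion of $V$. The sum
\[ t_1+\sum_{k\geq1}\chi_k(t_{k+1}-t_k) \]
is locally finite near each point of $V$ because of the differences, and near the other points because of the $\chi_k$. On $V'$ it equals $s$.

By Lemma \ref{lem:cutoff}, $W_a$ is covered by a sequence of sets $V'_i\prec T_{n(i)}\cap W_a$. Let $T^a_n$ be the union of those with $i\leq n$ and $n(i)\leq n$. Then $(T^a_n)$ is an exhaustion of $W_a$ with $T^a_n\prec T_n\cap W_a$. It does not depend on any section.

We now define $s_n\in\mathcal P(T_n)$, starting with $s_1=\sum_a\rho^a_1p_a$. Given $s_n$, choose $s^a_n\in\mathcal P(W_a)$ equal to $s_n$ on $T^a_n$, and put
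\[ s_{n+1}=\sum_a\rho^a_{n+1}s^a_n. \]
Each $x\in X$ has a neighbourhood which meets only the finitely many $\overline{W'_a}$ containing $x$, and which lies in $T^a_{n_0}$ for these $a$ and some $n_0$. There $s_{n+1}=s_n$ for all $n\geq n_0$. So the $s_n$ stabilize locally to a global section.
\end{proof}

\begin{corollary}\label{cor:V}
If $\E$ has the extension property, every Fr\'echet manifold modelled on $\E$ satisfies \eqref{V}.
\end{corollary}

\begin{proof}
Since bundles are locally trivial, it suffices to extend the germ of a $p$-form at $x\in\E$ to all of $\E$. Let $F$ be a smooth function on $\E^{p+1}$ which agrees with the form near $(x,0,\dots,0)$. The antisymmetrization of
\[ \partial_{t_1}\cdots\partial_{t_p}\big|_{t=0}F(y,t_1v_1,\dots,t_pv_p) \]
is a global $p$-form with the given germ.
\end{proof}

\subsection{Spaces with the extension property}

\begin{remark}\label{rem:examples}
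The extension property passes to finite powers and to complemented subspaces. It holds if there are smooth bump functions with arbitrarily small support, as on Hilbert spaces and nuclear Fr\'echet spaces \cite{KM}.

A Banach space also has it if there is a \emph{bounded local identity}, meaning a smooth map $h:\E\to\E$ with bounded image which is the identity near $0$. Indeed, one composes a germ with $\varepsilon h(\cdot/\varepsilon)$ in each variable \cite{BR}. On $C(K)$ one takes $h(x)=\beta\circ x$, with $\beta:\R\to\R$ a bounded local identity. The space $C^k[0,1]\cong\R^k\times C[0,1]$ is covered as well. If $K$ is compact metrizable and $M$ is a finite-dimensional manifold, the components of $C(K,M)$ are modelled on complemented subspaces of $C(K)^n$, see \cite{Ee}. So Theorem \ref{thm:smooth} applies to them and to their connected open subsets.
\end{remark}

Germs can also be extended by approximation.

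\begin{lemma}\label{lem:rapid}
Let $f$ be smooth on an open set $V\ni0$, and let $f_k$ be smooth on $\E$. Suppose that, along each plot of $V$, every derivative of $f_k-f$ of order $m\geq0$ is locally uniformly $O(2^{-k})$. Then the germ of $f$ at $0$ extends to $\E$.
\end{lemma}

\begin{proof}
Take $V'\ni0$ and $\chi_k$ from Lemma \ref{lem:cutoff}, and consider $f_1+\sum_k\chi_k(f_{k+1}-f_k)$. Near a point outside $V$ the sum is finite. Along a plot of $V$, the derivatives of order $m$ of its terms are locally $O(k^m2^{-k})$. So the sum is smooth, and on $V'$ it equals $f$.
\end{proof}

Tsirelson's original space $T^*$ is a reflexive Banach space with a normalized $1$-unconditional basis $(e_n)$, see \cite{Ts}. It satisfies
\begin{equation}\label{eq:T}
\|u_1+\dots+u_m\|\leq2\max_i\|u_i\|
\end{equation}
whenever the $u_i$ have successive finite supports beyond the index $m$. Its powers, with the maximum norm, satisfy the same inequality. The next lemma adapts arguments of Wells \cite{We} and H\'ajek \cite{Ha} for $c_0$.

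\begin{lemma}\label{lem:weak}
Let $f$ be a $C^2$ function with bounded first and second derivatives on a ball $B(y,3\delta)$ in a power of $T^*$. If $u_j\to0$ weakly and $\|u_j\|\leq\delta$, then $f(y+u_j)\to f(y)$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence and truncating, the $u_j$ have successive finite supports and $|f(y+u_j)-f(y)|>\varepsilon$. Take $m=n^n$ of them beyond the index $m$, and put $F(t)=f(y+\sum t_iu_i)$ on $[0,1]^m$. By \eqref{eq:T}, the first two derivatives of $F$ are bounded, for the maximum norm, by a constant $C$ independent of $n$. In particular $\sum_i|\partial_iF|\leq C$.

Choose uniformly at random a chain $\{1,\dots,m\}=A_0\supset\dots\supset A_n=\{i\}$ with $|A_k|=n^{n-k}$. Put
\[ s_k=\frac1n\sum_{j=1}^k1_{A_j},\qquad s'_k=1_{\{i\}}+\frac1n\sum_{j=1}^k1_{A_j\setminus\{i\}}. \]
Given $A_0,\dots,A_k$, each index lies in $A_{k+1}$ with probability at most $1/n$. By Taylor's formula, the expectation of $|F(s_{k+1})-F(s_k)|$ is therefore at most $2C/n^2$. Conditioning also on $i$ gives the same bound for the $s'_k$. Since $s_n=s'_n$, we get $|F(1_{\{i\}})-F(0)|\leq4C/n$ for some $i$. This is impossible for large $n$.
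\end{proof}

\begin{proposition}\label{prop:T}
The space $T^*$ has the extension property, but has no bounded local identity.
\end{proposition}

\begin{proof}
Let $f$ be smooth near $0$ in a power of $T^*$. After rescaling, it is defined on $B(0,2)$. Let $V=B(0,1)$, and let $\pi_N$ project onto the first $N$ coordinates of each factor. A cut-off function on the range of $\pi_N$ extends $f\circ\pi_N$ from $V$ to a global smooth function $f_N$.

Given $x\in V$, choose $\delta$ so that $df$ and $d^2f$ are bounded on $B(x,10\delta)\subset V$. Let $y_j\in B(x,\delta)$ and $N_j\to\infty$. Along a subsequence, $y_j$ and $\pi_{N_j}y_j$ have the same weak limit, so Lemma \ref{lem:weak} gives $f(\pi_{N_j}y_j)-f(y_j)\to0$. Hence $f_N\to f$ uniformly on $B(x,\delta)$.

For each $m$, the derivatives $d^{m+1}f_N$ are bounded near $x$, uniformly for large $N$. Finite differences then show that $f_N\to f$ uniformly in $C^m$ on a smaller ball. For each $m$, countably many of these balls cover $V$. So a diagonal subsequence satisfies the hypothesis of Lemma \ref{lem:rapid}, and the germ extends.

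Now suppose that $h=(h_n)$ is a bounded local identity on $T^*$. Let $\delta(x)$ be half the supremum of the $\delta\leq1$ for which the derivatives of $h$ of orders $1$ to $4$ are bounded by $1/(4\delta)$ on $B(x,3\delta)$. This function is locally bounded away from zero. Let $\lambda(x)$ be the limit of $\partial_nh_n(x)$ along a free ultrafilter, so that $\lambda(0)=1$. Lemma \ref{lem:weak} applies to $\lambda$ and to each $h_j$ on $B(x,3\delta(x))$. Moreover $h_n(x)\to0$, and
\[ h_n(x+\delta(x)e_n)\geq h_n(x)+\delta(x)\big(\partial_nh_n(x)-\tfrac18\big). \]
Starting from $x_0=0$, we can thus choose $n_0<n_1<\cdots$ such that the points $x_{k+1}=x_k+\delta(x_k)e_{n_k}$ satisfy
\[ \lambda(x_k)>\tfrac12,\qquad h_{n_j}(x_k)>\tfrac14\delta(x_j)\quad(j<k). \]
By unconditionality, $\|x_k\|\leq4\|h(x_k)\|$ is bounded. A basis of a reflexive space is boundedly complete, so $(x_k)$ converges. Then $\delta(x_k)\to0$, which contradicts the local lower bound.
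\end{proof}

\section{Comparison with the based loop space}\label{s:loops}

\subsection{Ordinary flat bundles}

\begin{lemma}\label{lem:system}
There is a directed system of pointed, connected, finite-dimensional manifolds $M_I$ and smooth maps, with compatible pointed regular maps $M_I\to X$, such that $\varinjlim\pi_k(M_I)\cong\pi_k(X)$ for all $k$.
\end{lemma}

\begin{proof}
Realize the regular singular complex of $X$ without collapsing degenerate simplices, and subdivide twice. By Lemma \ref{lem:simplices} we get a simplicial complex $Y$ and a weak equivalence $g:Y\to X$ which is regular on each simplex. Let $v_0$ be the base vertex. Let $I$ run through the finite sets of vertices which contain $v_0$ and span a connected full subcomplex $Y_I$. Define
\[ M_I=\big\{y\in\R^I:\ \max_vy_v>1\text{ and }\{v:y_v\geq1\}\text{ is a simplex of }Y\big\}, \]
with base point $2e_{v_0}$. This set is open, and $M_I=M_J\cap\R^I$ for $I\subset J$.

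Choose a smooth $\theta$ which is zero on $(-\infty,1]$ and positive elsewhere. Let $r:M_I\to Y_I$ have barycentric coordinates proportional to the $\theta(y_v)$. Locally $r$ is a smooth map into a single closed simplex, so $g\circ r$ is regular.

The preimage of the open star of $v$ is $\{y_v>1\}$. The intersection of these sets over $v\in\sigma$ is empty unless $\sigma$ is a simplex, and in that case it is star-shaped about $2\sum_{v\in\sigma}e_v$. So $r$ is a weak equivalence over every intersection of open stars, and hence a weak equivalence. The claim follows because $Y$ is the directed union of the $Y_I$.
\end{proof}

\begin{proposition}\label{prop:flat}
Suppose that $X$ satisfies \eqref{V}. For ordinary flat bundles $E$ and $F$, the map
\[ \tphi_1:\Omega^\bullet(X,\Hom(E,F))\to\Hom_{\Rep(A)}(\tphi E,\tphi F) \]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the local system of parallel sections of $\Hom(E,F)$. By Lemma \ref{lem:local} and \eqref{V}, the source computes the sheaf cohomology of $\mathcal L$. Since $X$ is metrizable and locally contractible, this is singular cohomology \cite[Chapter III]{Br}. It is dual to homology with coefficients in $\mathcal L^\vee$, so Lemma \ref{lem:system} gives
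\[ H^k(X,\mathcal L)\cong\varprojlim H^k(M_I,\mathcal L). \]

Let $A_I$ be the algebra of smooth chains on $\Loops M_I$. By Lemmas \ref{lem:simplices} and \ref{lem:system}, $\varinjlim A_I\to A$ is a quasi-isomorphism. Filtering by tensor length shows that the map of twisted bar complexes
\[ \varinjlim\HC_\bullet(A_I)\otimes\mathcal L_*^\vee\to\HC_\bullet(A)\otimes\mathcal L_*^\vee \]
is also a quasi-isomorphism. The target of $\tphi_1$ is the dual of the complex on the right. Its cohomology is therefore the inverse limit of the corresponding groups for the $M_I$.

By naturality, $H^k(\tphi_1)$ is the inverse limit of the maps $H^k(\tphi_1)$ for the $M_I$. In case (L), we use here that the smooth $\mathcal L$-valued forms on $M_I$ include quasi-isomorphically into the Whitney forms, both being fine resolutions of $\mathcal L$. Each $M_I$ is a connected finite-dimensional manifold, so these maps are isomorphisms by the main theorem of \cite[\S4.3]{AS}.
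\end{proof}

\subsection{Flat $\Z$-graded connections}

\begin{proposition}\label{prop:comparison}
If $X$ satisfies \eqref{V}, then $\tphi$ is a quasi-equivalence.
\end{proposition}

\begin{proof}
Both dg categories have shifts and cones, so the unital $\Ainfty$-functor $\tphi$ induces an exact functor between their triangulated homotopy categories \cite[\S3]{Se}. We claim that both homotopy categories are generated, under shifts and cones, by objects concentrated in degree $0$.

Let $E\neq0$ be an object of $\FlatZ(X)$, with lowest internal degree $j$. By Lemma \ref{lem:local}, the kernel and image of $\partial$ are subbundles. Put
\[ E'=\ker(\partial|E^j)\ \text{ if this is non-zero},\qquad E'=E^j\oplus\partial E^j\ \text{ otherwise}. \]
Then $D$ preserves $E'$, because $\nabla$ commutes with $\partial$ and the $\alpha_i$ lower the internal degree. In the first case $E'$ is a shifted flat bundle. In the second case let $h=\partial^{-1}:\partial E^j\to E^j$. We have $[D,h]=\mathrm{id}+\nu$ on $E'$, where $\nu$ lowers the internal degree and is therefore nilpotent. So $h(\mathrm{id}+\nu)^{-1}$ contracts $E'$.

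By \eqref{V}, the sequence $0\to E'\to E\to E/E'\to0$ splits as a sequence of graded bundles. Hence $E$ is the cone of a morphism $(E/E')[-1]\to E'$. Induction on the rank proves the claim for $\FlatZ(X)$.

For an object $(V,\partial,\tau)$ of $\Rep(A)$, let $\tau_i$ be the restriction of $\tau$ to the part of $\HC_\bullet(A)$ of degree $-i$. Its values are endomorphisms of degree $1-i$, and those of $\tau_1$ commute with $\partial$. So the same argument applies, with $\partial+\tau_1+\tau_2+\cdots$ in place of $D$.

Proposition \ref{prop:flat} and the five lemma now show that $\tphi_1$ is a quasi-isomorphism for all pairs of objects. The essential image of $\tphi$ is thus closed under shifts and cones. An object of $\Rep(A)$ in degree $0$ is a module over $H_0(A)=\C[\pi_1(X)]$, and is the holonomy of the associated flat bundle. So the essential image contains every object.
\end{proof}

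Since \eqref{V} always holds in case (L), we have proved:

\begin{theorem}\label{thm:metric}
Let $X$ be a connected, locally Lipschitz contractible metric space. Then $\tphi:\FlatZ(X)\to \Rep(\chains(\Loops X))$ is a quasi-equivalence.
\end{theorem}

\subsection{The criterion for smooth connections}

\begin{theorem}\label{thm:smooth}
For a separable Fr\'echet space $\E\neq0$ the following are equivalent.
\begin{enumerate}
\item $\E$ has the extension property.
\item For every connected, separable, metrizable manifold $X$ modelled on a finite power of $\E$, the functor $\tphi$, defined with smooth connections and smooth chains, is a quasi-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:V} and Proposition \ref{prop:comparison} show that (1) implies (2).

Assume (2), and fix $n$. Write $\E=\E_0\oplus\R$ and put $\mathbb F=\E^n\times\E_0^2$, so that $\mathbb F\times\R^2\cong\E^{n+2}$. As $\E^n$ is a factor of $\mathbb F$, it is enough to extend germs on $\mathbb F$. Let $f$ be a real smooth function on a convex open neighbourhood $V$ of $0\in\mathbb F$. Put
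\[ U_1=V\times\R,\qquad U_2=\mathbb F\times(0,\infty). \]
Their union $U$ is star-shaped about the origin. Glue $U_1\times\R/\Z$ to $U_2\times\R/\Z$ by
\[ (x,t,\theta)\mapsto\big(x,t,\theta+f(x)/t\big). \]
The result is a manifold $X$ modelled on $\E^{n+2}$. A continuous partition of unity shows that $X$ is homeomorphic to $U\times\R/\Z$.

The winding number is a non-zero class of degree $1$ in the endomorphism complex of the trivial representation. By (2), $X$ carries a closed $1$-form $\omega$ which is not exact, and we may take it real. Its period over the fibre is non-zero, since otherwise integration along paths would give a primitive. Normalize the period to $1$.

On the convex set $U_i\times\R$, the pull back of $\omega$ is $dh_i$, with $h_i(x,t,\theta+1)=h_i(x,t,\theta)+1$. After adjusting a constant, $h_1(x,t,\theta)=h_2(x,t,\theta+f(x)/t)$ on the overlap. The smooth functions $g_i=\int_0^1h_i\,d\theta$ on $U_i$ therefore satisfy
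\[ g_1(x,t)=g_2(x,t)+f(x)/t\qquad(x\in V,\ t>0). \]
Define $f_k(x)=-2^{-k}g_2(x,2^{-k})$, which is smooth on all of $\mathbb F$. On $V$ we have
\[ f_k-f=-2^{-k}g_1(\cdot,2^{-k}). \]
Since $g_1$ is smooth across $t=0$, Lemma \ref{lem:rapid} extends the germ of $f$.
\end{proof}

\appendix

\section{A germ without a global extension}\label{s:appendix}

We show that condition (1) of Theorem \ref{thm:smooth} is a real restriction. The argument combines the small steps used by Kurzweil \cite{Ku} to exclude bump functions with Lindeberg's replacement method.

Let $e_n$ and $e_n^*$ be the unit vectors of $\ell^{3/2}$ and of its dual $\ell^3$, and let $B=B(0,\frac12)\subset\ell^{3/2}$. Fix $\phi\in C_c^\infty(\R)$ with $\phi=0$ on $[-\frac12,\frac12]$ and $\phi(1)=1$. Put $m_k=\max_{j\leq k+2}\sup|\phi^{(j)}|$. Consider the Banach space of real smooth functions on $B$ with finite norm
\[ \|\Phi\|=\sup\big\{|\partial_v^k\Phi(y)|/(k!\,m_k):\ k\geq0,\ y\in B,\ \|v\|\leq1\big\}. \]
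For $\xi,\eta\in\ell^3$ it contains
\[ \Psi(\xi)=\phi\circ\xi,\qquad\Psi'(\xi)\eta=(\phi'\circ\xi)\,\eta,\qquad R(\xi,\eta)=\Psi(\xi+\eta)-\Psi(\xi)-\Psi'(\xi)\eta. \]
Let $S\geq1$ and $\|\xi\|,\|\eta\|\leq S$. Then $\Psi(\xi)$ and the operator $\Psi'(\xi)$ are bounded in terms of $S$. Taylor's formula and the Leibniz rule give
\[ |\partial_v^kR(\xi,\eta)(y)|\leq(1+k^2)(2S)^km_k\big(\eta(y)^2+\eta(v)^2\big). \]
So $\Psi$ is differentiable. The closed span $Z$ of its image is therefore separable and contains all $\Psi'(\xi)\eta$. Since $\|y\|_2\leq\|y\|_{3/2}$, we also get
\begin{equation}\label{eq:R}
\Big\|\sum_{n\in I}\pm R(\xi,se_n^*)\Big\|\leq C(S)
\end{equation}
for $|s|\leq S$, all finite sets $I$ and all signs.

\begin{proposition}
The smooth function $(y,\Phi)\mapsto\Phi(y)$ on $B\times Z$ does not agree near the origin with any smooth function on $\ell^{3/2}\times Z$.
\end{proposition}

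\begin{proof}
Suppose it does. Differentiating the extension in $\Phi$ at $\Phi=0$ gives a smooth map $\mu:\ell^{3/2}\to Z^*$ with $\mu_x(\Phi)=\Phi(x)$ for small $x$. Let $\varrho(x)$ be the supremum of the $r\leq1$ such that $\mu,d\mu,d^2\mu$ are bounded on $B(x,r)$. This function is positive and $1$-Lipschitz.

A \emph{word} is a finite sequence $w=((t_j,s_j))_{j\leq N}$ of pairs of real numbers. Its \emph{weight} is $\sum t_js_j$, and we put $|w|=\|t\|_{3/2}$ and $|w|^*=\|s\|_3$. For $|w|<\varrho(x)$ define
\[ Q(x,\xi;w)=\lim_{n_1}\cdots\lim_{n_N}\ \mu_{x+\sum t_je_{n_j}}\Big(\Psi\big(\xi+\textstyle\sum s_je^*_{n_j}\big)\Big). \]
The limits are along a fixed free ultrafilter, so only tuples of distinct indices matter.

\emph{Step 1: replacing a block.} Let $b,b'$ be words of equal weight. Suppose that $\|\xi\|\leq S$, and that both concatenations $ubv$ and $ub'v$ satisfy $|\cdot|\leq r<\varrho(x)$ and $|\cdot|^*\leq S$. We claim that
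\begin{equation}\label{eq:replace}
|Q(x,\xi;ubv)-Q(x,\xi;ub'v)|\leq C(|b|^2+|b'|^2),
\end{equation}
where $C$ depends only on $S$ and on a bound for $d^2\mu$ on $\overline{B(x,r)}$.

Call a bounded function $G(n_1,\dots,n_N)$ \emph{negligible} if, for some $j$, we have $\sum_{n_j\in I}|G|=O(|I|^{2/3})$, uniformly in the finite set $I$ and in the other indices. This bound survives the limits over later indices and then forces convergence to $0$ in $n_j$. So negligible functions have iterated limit zero.

Let $\lambda\in Z^*$, $\zeta\in\ell^3$ and the operator $T:\ell^{3/2}\to Z^*$ be uniformly bounded and independent of the index $n$. Then
\[ \lambda\big(\Psi(\zeta+se_n^*)-\Psi(\zeta)\big),\qquad(Te_n)(\Psi(\zeta)),\qquad(Te_n)(R(\zeta,se_n^*)) \]
are negligible. For the first two, use \eqref{eq:R} together with $\|\sum_I\pm e_n^*\|=|I|^{1/3}$ and $\|\sum_I\pm e_n\|=|I|^{2/3}$. For the third, a sum with signs $\sigma_n$ is the average, over all signs $\epsilon_n$, of
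\[ \textstyle T\big(\sum_I\epsilon_n\sigma_ne_n\big)\big(\sum_I\epsilon_nR(\zeta,se_n^*)\big)=O(|I|^{2/3}). \]

Let $x',\xi'$ be $x,\xi$ with the contributions of $u$ and $v$ added. Expand $\mu$ to first order at $x'$, with error $O(|b|^2)$. Up to negligible functions, the expression defining $Q(x,\xi;ubv)$ becomes
\[ \mu_{x'}(\Psi(\xi'))+\sum_{j\in b}t_js_j\,\big(d\mu_{x'}e_{n_j}\big)\big(\Psi'(\xi')e^*_{n_j}\big)+O(|b|^2). \]
The coefficient of $t_js_j$ involves only $n_j$ and the indices of $u$ and $v$. Its iterated limit is thus independent of $j$ and of $b$. This proves \eqref{eq:replace}.

\emph{Step 2: an invariant.} For $a>0$, let $w_N(r,a)$ consist of $N$ copies of $(rN^{-2/3},ar^{-1}N^{-1/3})$. It has weight $a$, and satisfies $|\cdot|=r$ and $|\cdot|^*=a/r$. Let $0<r,r'<\varrho(x)$. We can turn $w_N(r,a)$ into $w_{NN'}(r',a)$ by replacing one letter at a time with $N'$ letters. By \eqref{eq:replace}, this changes $Q$ by $O(N\cdot N^{-4/3})$, uniformly in $N'$. Hence
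\[ W(x,\xi,a)=\lim_{N\to\infty}Q(x,\xi;w_N(r,a)) \]
exists and is independent of $r$. The error at stage $N$ is $O(N^{-1/3})$, with a constant of the same kind as in \eqref{eq:replace}. Put also $W(x,\xi,0)=\mu_x(\Psi(\xi))$. Taking $r$ small gives $W(0,0,1)=\phi(1)=1$.

\emph{Step 3: moving the base point.} Let $x,\xi$ have finite supports, and let $0<c\leq a$ be rational with $r=c^{2/3}\leq\varrho(x)/3$. Choose $N$ so that $Nc$ and $Na$ are integers. Put $u=w_{Nc}(r,c)$ and $v=w_{N(a-c)}(r,a-c)$, where $v$ is empty if $a=c$. Every letter of $uv$ has weight $1/N$. Replacing them one at a time by those of $w_{Na}(r,a)$ keeps $|\cdot|\leq3^{2/3}r<\varrho(x)$. So $Q(x,\xi;uv)\to W(x,\xi,a)$ as $N\to\infty$.

By definition, $Q(x,\xi;uv)$ is an iterated limit of the numbers $Q(x',\xi';v)$, where
\[ x'=x+N^{-2/3}\sum_{j\leq Nc}e_{n_j},\qquad\xi'=\xi+N^{-1/3}\sum_{j\leq Nc}e^*_{n_j}. \]
These numbers are within $O(N^{-1/3})$ of $W(x',\xi',a-c)$, uniformly in the indices, because $\overline{B(x',r)}\subset\overline{B(x,2r)}$. We can therefore choose $x',\xi'$ with $W(x',\xi',a-c)$ arbitrarily close to $W(x,\xi,a)$, and with increments supported on new coordinates. Note that
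\[ \|x'-x\|^{3/2}=\|\xi'-\xi\|^3=c. \]

\emph{Step 4: conclusion.} Iterate Step 3 from $(x_0,\xi_0,a_0)=(0,0,1)$, with errors whose sum is less than $\frac12$. At stage $k$, choose a rational $c_k$ between half of $(\varrho(x_k)/3)^{3/2}$ and that number, and use $c=\min(a_k,c_k)$.

Suppose that $a_k$ never reaches $0$. Then $\sum c_k\leq1$, so $(x_k)$ converges and $\varrho(x_k)\to0$. This is impossible, as $\varrho$ is positive and continuous. So $a_k=0$ for some $k$, and $\mu_{x_k}(\Psi(\xi_k))>\frac12$. But then $\|\xi_k\|=1$, so $|\xi_k|<\frac12$ on $B$ and $\Psi(\xi_k)=0$. This is a contradiction.
\end{proof}

\end{document}
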